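\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\tca}{\widetilde{\mathcal{A}}}
\newcommand{\tcc}{\widetilde{\mathcal{C}}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\te}{\theta}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Characters of Cycles and of Their Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gorokhovsky's theorem that the JLO-type character
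of a generalized cycle represents Connes' character in cyclic cohomology.
The proof uses no deformation of the connection, and shows that every
universal cocycle formula which is correct for zero curvature is correct
in general.
\end{abstract}

\section{Introduction}

A cycle in the sense of Connes \cite{cn85} is a differential graded algebra
with a closed graded trace, and its character is a cyclic cocycle. In many
examples the differential has to be replaced by a connection with nonzero
curvature. Connes treats such a \emph{generalized cycle} $\cc$ by enlarging
it to an ordinary cycle $\cc_X$ and taking the character $\tau(\cc_X)$
\cite{cn85,cn94}.

Gorokhovsky \cite{go} found a cocycle $\Ch(\cc)$ in the $(b,B)$-bicomplex
which is written directly in terms of the connection and the curvature, in
the manner of \cite{jlo88,qu88}. His main result is that for $\cc$ of degree
$n$
\[
[\Ch(\cc)]=[\tau(\cc_X)]\quad\text{in } HC^n(\ca).
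\]
His proof, the only earlier one we know, is by transgression. It joins the
given connection to Connes' differential by a path of connections and
computes their curvatures. The path is then assembled into a generalized
chain over $[0,1]$, and a Stokes formula for chains gives the equality in
$HC^{n+2}$. Inspection of the top component brings it down to $HC^n$.

Here we show that all these steps can be omitted. The generalized cycle
$\cc$ is the corner of $\cc_X$ cut out by the image $e$ of $1\in\ca$, and its
curvature is $e\,de\,de$. Hence the difference of the two classes is a
natural linear function of the cocycle $\tau(\cc_X)$ alone. Naturality makes
it vanish on coboundaries, and it plainly vanishes when $de=0$. Adjoining a
unit reduces everything to these two cases. The comparison involves no
calculation with the formula for $\Ch$, and takes place in $HC^n$ throughout.

The ingredients are classical. The connection on a corner is the usual
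Grassmann connection. The device of extending a coboundary to an algebra with
zero cyclic cohomology is Connes' method of vanishing cycles, which he used
for the cup product \cite[Part II]{cn85}. Our contribution is the observation
that these give the comparison theorem. We also include a full proof that
$\Ch$ is a cocycle. That proof is the calculation of \cite{jlo88,qu88}, with a
resolvent in place of the exponential as in \cite{hi04}.

Section \ref{cycles} contains the proofs, for unital and nonunital algebras,
and the uniqueness statement. Section \ref{fred} illustrates the argument on
Fredholm modules.

\section{Characters of cycles}\label{cycles}

We first recall the two characters and check that $\Ch$ is a cocycle. After
that we compare them.

Algebras are over $\C$, and $\tca$ denotes $\ca$ with a new unit adjoined. The
algebra $\ca$ is unital unless stated otherwise. We use two basic facts from
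\cite[Part II]{cn85}; see also \cite[III.1]{cn94}.
\begin{itemize}
\item $HC^n(\ca)$ is computed both by the complex of cyclic cochains and by
the $(b,B)$-bicomplex. A cyclic $n$-cocycle $\tau$ corresponds to the
$(b,B)$-cocycle with the single component $\tau/n!$. The first description is
functorial for all homomorphisms, unital or not.
\item Let $\W(\ca)=\ca\oplus\bigoplus_{k\ge1}\tca\otimes\ca^{\otimes k}$ be the
universal differential graded algebra of $\ca$, in which $d1=0$ is \emph{not}
imposed. The equation $\widehat\tau(a_0\,da_1\cdots da_n)=\tau(a_0,\dots,a_n)$
gives a linear bijection between cyclic $n$-cocycles $\tau$ and closed graded
traces $\widehat\tau$ of degree $n$ on $\W(\ca)$.
\end{itemize}

A \emph{generalized cycle} $\cc=(\W,\na,\te,\int)$ of degree $n$ over $\ca$
consists of
\begin{enumerate}
\item a unital graded algebra $\W=\bigoplus_{k\ge0}\W^k$ and a unital
homomorphism $\rho:\ca\to\W^0$, which we usually omit from the notation;
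\item a graded derivation $\na$ of degree $1$ and an element $\te\in\W^2$ with
$\na^2=[\te,\,\cdot\,]$ and $\na\te=0$;
\item a graded trace $\int$ on $\W^n$ with $\int\na\xi=0$ for all
$\xi\in\W^{n-1}$.
\end{enumerate}
In a \emph{generalized chain} one is also given a graded quotient algebra
$r:\W\to\partial\W$ to which $\na$ descends, and $\int\na\xi=0$ is required
only when $r(\xi)=0$. The boundary $\partial\cc$ is the generalized cycle of
degree $n-1$ on $\partial\W$ with curvature $r(\te)$ and trace
$r(\xi)\mapsto\int\na\xi$.

The character of a generalized chain \cite{go} has the components
\begin{equation}\label{ch}
\Ch^k(\cc)(a_0,\dots,a_k)=
\frac{(-1)^{\frac{n-k}2}}{\left(\frac{n+k}2\right)!}
\sum_{i_0+\dots+i_k=\frac{n-k}2}
\int a_0\,\te^{i_0}\,\na a_1\,\te^{i_1}\cdots\na a_k\,\te^{i_k},
\end{equation}
where $k=n,n-2,\dots$. We shall need the following theorem only for generalized
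cycles, but the proof for chains is no longer. As usual, $S$ is the shift in
the bicomplex.

\begin{thm}[{\cite[Theorem 2.1]{go}}]\label{stokes}
Every generalized chain satisfies $(b+B)\Ch(\cc)=S\Ch(\partial\cc)$. In
particular, the character of a generalized cycle is a cocycle.
\end{thm}

\begin{proof}
We work in $\prod_k\W^k$ and apply $\int$ to the component of degree $n$. Put
\[
R=(1+\te)^{-1}=\sum_{i\ge0}(-\te)^i,\qquad
w(a_1,\dots,a_k)=R\,\na a_1\,R\cdots\na a_k\,R,
\]
and $\phi_k(a_0,\dots,a_k)=\int a_0\,w(a_1,\dots,a_k)$, $\phi_{-1}=0$. Fix
$k\ge0$ such that $N=(n+k+1)/2$ is an integer. Then
$\Ch^{k-1}=\phi_{k-1}/(N-1)!$ and $\Ch^{k+1}=\phi_{k+1}/N!$.

Expand $b\phi_{k-1}$ by the Leibniz rule, and for each $i\ge1$ collect the two
terms in which $a_i$ is not differentiated. Since
$[a,R]=R[\te,a]R=R(\na^2a)R$ and $\na R=0$, we get
\begin{align*}
b\phi_{k-1}(a_0,\dots,a_k)
&=\sum_{i=1}^k(-1)^{i-1}\int a_0\,R\,\na a_1\cdots\na a_{i-1}\,[a_i,R]\,
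\na a_{i+1}\cdots\na a_k\,R\\
&=\int a_0\,\na w(a_1,\dots,a_k).
\end{align*}
Since $\na1=0$, the cochain $\phi_{k+1}$ is normalized, so
\[
B\phi_{k+1}(a_0,\dots,a_k)=\sum_{i=0}^k(-1)^{ik}
\int w(a_i,\dots,a_k,a_0,\dots,a_{i-1}).
\]
Rotate each term under the trace so that it starts with $\na a_0$. The signs
disappear, and we obtain $\int\na a_0\,w(a_1,\dots,a_k)$ with each of its $k+1$
factors $R$ replaced in turn by $R^2=\sum(i+1)(-\te)^i$. A monomial of degree
$n$ containing $\te^{i_0},\dots,\te^{i_k}$ is thus counted $\sum_l(i_l+1)=N$
times. Therefore
\[
(b\Ch^{k-1}+B\Ch^{k+1})(a_0,\dots,a_k)
=\frac1{(N-1)!}\int\na\bigl(a_0\,w(a_1,\dots,a_k)\bigr).
\]
The right side is $\Ch^k(\partial\cc)(a_0,\dots,a_k)$ for $k\le n-1$, and is
zero for $k=n+1$.
\end{proof}

\begin{rem}\label{unit}
In the nonunital version of the definitions \cite[Remark 2.2]{go}, $\te$ is
only a multiplier of $\W$, compatible with the other data. One adjoins $1$ and
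$\te$ to $\W$, and extends $\int$ by zero on $\C[\te]$. This gives a unital
chain $\tcc$ over $\tca$, and $\Ch(\cc)$ is by definition $\Ch(\tcc)$. So
Theorem \ref{stokes} covers this case too. For a generalized cycle,
$[\Ch(\cc)]\in HC^n(\ca)$ is the restriction of $[\Ch(\tcc)]\in HC^n(\tca)$.
\end{rem}

We turn to Connes' character. A \emph{cycle} $\cz=(\Lambda,d,\int)$ over $\ca$
is a differential graded algebra with a closed graded trace of degree $n$ and a
homomorphism $\rho:\ca\to\Lambda^0$. Neither $\Lambda$ nor $\rho$ has to be
unital. Its character is the cyclic cocycle
\[
\tau(\cz)(a_0,\dots,a_n)=\int a_0\,da_1\cdots da_n .
\]
The cycle $\cc_X$ that Connes attaches to a generalized cycle $\cc$ is the
following (\cite[III.3]{cn94}, with the signs of \cite{go}). Its elements of
degree $k$ are the $2\times2$ matrices $\omega$ with
$\omega_{ij}\in\W^{k+2-i-j}$, and $a\in\ca$ is sent to $\diag(a,0)$. The
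product, differential and trace are
\begin{gather*}
\omega*\omega'=\omega\diag(1,\te)\,\omega',\\
d\omega=\begin{bmatrix}\na\omega_{11}&\na\omega_{12}\\
-\na\omega_{21}&-\na\omega_{22}\end{bmatrix}
+\mathcal X*\omega-(-1)^k\omega*\mathcal X,\qquad
\mathcal X=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\\
\int\omega=\int\omega_{11}-(-1)^n\int\omega_{22}\,\te .
\end{gather*}

\begin{thm}[{\cite[Theorem 2.6]{go}}]\label{main}
For every generalized cycle $\cc$ of degree $n$ over an algebra $\ca$, unital
or not, $[\Ch(\cc)]=[\tau(\cc_X)]$ in $HC^n(\ca)$.
\end{thm}

The proof uses two lemmas. The first recovers $\cc$ from $\cc_X$.

\begin{lemma}\label{corner}
Let $\cz=(\Lambda,d,\int)$ be a cycle over a unital algebra, and let
$e=\rho(1)$. Then the algebra $e\Lambda e$, with
\[
\na\xi=e(d\xi)e,\qquad \te=e\,de\,de
\]
and the restriction of $\int$, is a generalized cycle $\cz_e$, which we call
the \emph{corner} of $\cz$. Every unital generalized cycle $\cc$ is the corner
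of $\cc_X$.
\end{lemma}

\begin{proof}
Differentiating $e^2=e$ shows that $e(de)e=0$ and that $e$ commutes with
$de\,de$. Hence $\te\in e\Lambda e$ and $\na\te=e(de)^3e=0$. Clearly $\na$ is a
graded derivation of $e\Lambda e$. For $\xi=e\xi e$ of degree $k$ we have
\[
d\xi=de\,\xi+\na\xi+(-1)^k\xi\,de .
\]
The outer terms have trace zero because $e(de)e=0$, so $\int\na\xi=0$. Applying
$d$ and multiplying by $e$ on both sides gives
\[
\na^2\xi=e\,de\,d\xi\,e-(-1)^ke\,d\xi\,de\,e=\te\xi-\xi\te .
\]

In $\cc_X$ we have $e=\diag(1,0)$. The corner consists of the matrices
$\diag(\xi,0)$, with the product and the trace of $\W$. Finally,
\[
d\begin{bmatrix}\xi&0\\0&0\end{bmatrix}
=\begin{bmatrix}\na\xi&(-1)^k\xi\\ \xi&0\end{bmatrix},\qquad
de*de=\begin{bmatrix}\te&0\\0&1\end{bmatrix},
\]
so its connection and curvature are those of $\cc$.
\end{proof}

The second lemma collects two well-known properties of cyclic cohomology
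\cite{cn85,lo92}. We include proofs to show that they are elementary.

\begin{lemma}\label{std}
Let $\ca$ and $\ca'$ be unital algebras.
\begin{enumerate}
\item[(a)] There is a unital embedding $\ca\subset\ce$ with $HC^*(\ce)=0$.
\item[(b)] A cyclic cocycle on $\ca\times\ca'$ which restricts to zero on both
factors is the coboundary of a cyclic cochain.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ce=\ca\otimes W$, where $W$ is the union over $m$ of the algebras of
polynomial differential operators in $x_1,\dots,x_m$. The entries of a given
Hochschild chain of $\ce$ commute with $x=x_m$ and $q=\partial/\partial x_m$
when $m$ is large. On chains with this property, use the standard homotopy for
an inner derivation:
\[
h(a_0,\dots,a_k)=\sum_{i=0}^k(-1)^i(qa_0,a_1,\dots,a_i,x,a_{i+1},\dots,a_k).
\]
In $(bh+hb)(a_0,\dots,a_k)$ the terms having $x$ as a separate entry cancel in
pairs. The others add up to $([qa_0,x],a_1,\dots,a_k)=(a_0,\dots,a_k)$. So the
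Hochschild complex of $\ce$ is exact, and so is its dual. The $(b,B)$-bicomplex
is then exact for $b$, and $HC^*(\ce)=0$.

(b) The cyclic chain complex of $\ca\times\ca'$ is the direct sum of those of
$\ca$ and $\ca'$ and of the span $M$ of the tensors having entries from both
factors. It suffices to show that $M$ is exact. Cut each such cyclic tensor into
maximal runs of entries from one factor. Since $\ca\ca'=\ca'\ca=0$, the
differential acts within the runs. Hence
\[
M=\bigoplus_{r\ge1}\bigl((K\otimes K')^{\otimes r}\bigr)_{\mathbb Z/r},
\]
where $K=(\bigoplus_{j\ge1}\ca^{\otimes j},b')$ and $K'$ are the bar complexes
of $\ca$ and $\ca'$, and tensors are graded by their length. The complex $K$ is
contracted by $z\mapsto1\otimes z$, and taking coinvariants of a finite group is
exact over $\C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\ca$ and $\cc$ are unital. Indeed, in the nonunital case
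$\cc_X$ is contained in $\tcc_X$, so both classes are restrictions of the
corresponding classes for $\tcc$ (Remark \ref{unit}). By Lemma \ref{corner} it
is then enough to show that
\begin{equation}\label{goal}
[\Ch(\cz_e)]=[\tau(\cz)]\quad\text{in }HC^n(\ca)
\end{equation}
for every cycle $\cz=(\Lambda,d,\int)$ of degree $n$ over a unital algebra
$\ca$.

Put $\tau=\tau(\cz)$. The homomorphism $\W(\ca)\to\Lambda$ extending $\rho$
pulls $\int$ back to $\widehat\tau$. Thus the components of $\Ch(\cz_e)$ are the
values of $\widehat\tau$ on fixed expressions in $a_i$, $da_i$, $1$ and $d1$.
Consequently the difference
\[
D(\tau)=[\Ch(\cz_e)]-[\tau]\in HC^n(\ca)
\]
depends only on $\tau$, is linear in $\tau$, and satisfies
$D(f^*\tau)=f^*D(\tau)$ for unital homomorphisms $f$. It is defined for every
cyclic $n$-cocycle $\tau$, since $\tau$ is the character of
$(\W(\ca),d,\widehat\tau)$. We show that $D=0$.

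\emph{Coboundaries.} Let $\psi$ be a cyclic $(n-1)$-cochain on $\ca$, and take
$\ce$ from Lemma \ref{std}(a). Extend $\psi$ to a cyclic cochain $\psi'$ on
$\ce$ by means of any linear projection $\ce\to\ca$. Then $D(b\psi)$ is the
restriction of $D(b\psi')\in HC^n(\ce)=0$. Hence $D(b\psi)=0$.

\emph{Arbitrary cocycles.} Adjoin a new unit to $\Lambda$, with zero differential
and zero trace. This gives a cycle over $\tca$ whose character $\widetilde\tau$
extends $\tau$. That cycle is its own corner, with $\na=d$ and $\te=0$, so
formula \eqref{ch} reduces to $\widetilde\tau/n!$. Hence $D(\widetilde\tau)=0$.

As $\ca$ is unital, $\tca\cong\ca\times\C$. Let $\pi$ and $\varepsilon$ be the
two projections, and let $c$ be the restriction of $\widetilde\tau$ to the factor
$\C$. The cocycle $\widetilde\tau-\pi^*\tau-\varepsilon^*c$ vanishes on both
factors, so it is a coboundary by Lemma \ref{std}(b). Applying $D$, we get
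\[
\pi^*D(\tau)+\varepsilon^*D(c)=0\quad\text{in }HC^n(\tca).
\]
Now restrict to $\ca\subset\tca$. There $\pi$ is the identity and $\varepsilon$
is zero, so $D(\tau)=0$.
\end{proof}

The same argument shows that the class does not depend on the choice of formula.

\begin{cor}
For $k=n,n-2,\dots$ let $P_k$ be a noncommutative polynomial in $a_i$, $\na a_i$
and $\te$, linear in each of $a_0,\dots,a_k$. Suppose that for every unital
generalized cycle $\cc$ of degree $n$ the cochain $P(\cc)=(\int P_k)_k$ is a
$(b,B)$-cocycle, and that it represents the usual character of the cycle $\cc$
whenever $\te=0$. Then $[P(\cc)]=[\tau(\cc_X)]$ in $HC^n(\ca)$ for all such
$\cc$, whatever the curvature.
\end{cor}

\begin{proof}
The proof of \eqref{goal} used no other properties of $\Ch$.
\end{proof}

\section{Fredholm modules}\label{fred}

Equation \eqref{goal} holds for every cycle, not only for $\cc_X$. We use this to
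identify the cocycle of \cite[Section 4]{go} without an operator homotopy, in the
case $\|F\|\le1$.

Let $(\ch,F,\gamma)$ be an even Fredholm module, with $\ca$ acting unitally,
$F=F^*$, $\|F\|\le1$, $[F,a]\in\mathcal L^p$ and $1-F^2\in\mathcal L^{p/2}$.
Choose $n=2m\ge p$. Let $a$ act as $\diag(a,0)$ on $\ch\oplus\ch$, graded by
$\widetilde\gamma=\diag(\gamma,-\gamma)$, and form the standard double
\[
\tF=\begin{bmatrix}F&G\\G&-F\end{bmatrix},\qquad
G=(1-F^2)^{1/2}\in\mathcal L^p .
\]
Then $\tF^2=1$ and $[\tF,a]\in\mathcal L^p$. The Chern character of this module is
the character of Connes' cycle $\cz$ \cite{cn85}, which is generated by the
operators $a$ and $[\tF,a]$, has the graded commutator with $\tF$ as
differential, and has the trace $\int\xi=m!\Tr\widetilde\gamma\xi$.

In the corner of $\cz$ we have $\na a=[F,a]$ and $\te=e[\tF,e]^2=F^2-1$. By
\eqref{goal}, the cochain with components
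\[
\frac{m!}{(m+\frac k2)!}\sum_{i_0+\dots+i_k=m-\frac k2}
\Tr\gamma\,a_0(1-F^2)^{i_0}[F,a_1](1-F^2)^{i_1}\cdots[F,a_k](1-F^2)^{i_k},
\]
$k=0,2,\dots,2m$, therefore represents this Chern character in $HC^{2m}(\ca)$.

\begin{thebibliography}{9}

\bibitem{cn85} A.~Connes, Non-commutative differential geometry,
\emph{Publ. Math. IH\'ES} \textbf{62} (1985), 41--144.

\bibitem{cn94} A.~Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{go} A.~Gorokhovsky, Characters of cycles, equivariant characteristic
classes and Fredholm modules, \emph{Comm. Math. Phys.} \textbf{208} (1999),
1--23; arXiv:math/9806156. Statement numbers refer to the preprint.

\bibitem{hi04} N.~Higson, The local index formula in noncommutative geometry, in
\emph{Contemporary Developments in Algebraic $K$-Theory}, ICTP Lecture Notes
\textbf{15}, 2004.

\bibitem{jlo88} A.~Jaffe, A.~Lesniewski and K.~Osterwalder, Quantum $K$-theory I.
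The Chern character, \emph{Comm. Math. Phys.} \textbf{118} (1988), 1--14.

\bibitem{lo92} J.-L.~Loday, \emph{Cyclic Homology}, Springer, 1992.

\bibitem{qu88} D.~Quillen, Algebra cochains and cyclic cohomology,
\emph{Publ. Math. IH\'ES} \textbf{68} (1988), 139--174.

\end{thebibliography}
\end{document}
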